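# Splitting vector bundles over BU(n): a weight criterion and its sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubawski and Ziemiański proved that the universal bundle over $BU(n)$ and the unstable Adams bundles have the splitting property. We prove it for every bundle satisfying a simple condition on weights, including all exterior powers and all bundles of rank less than $\binom n4$. We also prove it for all polynomial representations of degree at most 5, and show that it fails for the sixth symmetric power when $n\ge6$. Finally, we construct $\mathcal P$-characters that are not characters of bundles.

## 1. Introduction

Bundles are complex and of finite rank. Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. For a $p$-toral group $P$, bundles over $BP$ correspond bijectively to representations of $P$ [DZ, N]. Restriction to $BT$ therefore assigns to a bundle over $BG$ a character in $R(T)^W=R(G)$. This is a *$\mathcal P$-character*: its restriction to every $p$-toral subgroup, for every $p$, is a genuine character.

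Write $\nu\le\xi$ if the character of $\xi$ minus that of $\nu$ is a $\mathcal P$-character. Equivalently, $\nu$ is a summand of $\xi$ over the classifying space of every $p$-toral subgroup. We consider three properties of a bundle $\nu$, each of which implies the next.

- **(S)** If $\nu\le\xi$, then $\xi\cong\nu\oplus\eta$ for some $\eta$.
- **(WS)** If $\nu\le\xi$, then $\xi\cong\nu'\oplus\eta$, where $\nu'$ has the same character as $\nu$.
- **(CS)** If $\nu\le\xi$, then the difference of their characters is the character of a bundle.

Properties (S) and (CS) are the splitting properties for bundles and for characters defined in [LZ].

**Previous results.** Jackowski and Oliver proved (S) for trivial bundles [JO, Prop. 1.13]. Lubawski and Ziemiański [LZ] gave a criterion in terms of $\Lambda^*$-functors. They used it to prove (S) for the universal bundle $\gamma$ over $BU(n)$ and for the bundles $\psi^k$ given by Sullivan's unstable Adams operations, where $(k,n!)=1$. Lubawski [L] obtained classification results in rank at most $\frac12n(n-1)(n+2)$ for large $n$. I know of no stronger splitting theorem over $BU(n)$, and of no earlier example of a $\mathcal P$-character that is not the character of a bundle.

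**New results.** An *even pair* of a weight $w\in\mathbb Z^n$ is a pair $\{i,j\}$ such that $w_i-w_j$ is even and nonzero. The *depth* $d(\nu)$ of a $\mathcal P$-character of $U(n)$, or of a bundle over $BU(n)$, is the largest number of disjoint even pairs in one of its weights.

**Theorem A.** *Let $\nu$ be a bundle over $BU(n)$.*

1. *If $2k>d(\nu)$ and $\nu^{\oplus k}\le\xi$, then $\nu$ is a summand of $\xi$. In particular, $\nu$ has (S) if $d(\nu)\le1$.*
2. *If $d(\nu)\le2$, then $\nu$ has (WS). Every $\mathcal P$-character of depth at most 2 is the character of a bundle.*
3. *If $\nu$ comes from a polynomial representation of degree at most 5, then $\nu$ has (S).*
4. *If $d(\nu)=0$, then $\nu\oplus\eta\cong\nu\oplus\eta'$ implies $\eta\cong\eta'$.*

The bundles $\psi^k$ have depth 0, and so does every $\Lambda^k\gamma$. The bundles $\Lambda^k\gamma\otimes\gamma$ have depth at most 1. A tensor product of $j$ Adams bundles, such as $\gamma$ and its dual, has depth at most $j/2$. Lemma 3.2 below gives a consequence that involves only the rank.

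**Corollary.** *Every bundle over $BU(n)$ of rank less than $\binom n4$ has (S). Every bundle of rank less than $\binom n6$ has (WS) and (CS). Every $\mathcal P$-character of $U(n)$ of dimension less than $\binom n6$ is the character of a bundle.*

**Theorem B.** *For every $n\ge6$, the bundle $\operatorname{Sym}^6\gamma$ does not have (WS), and hence does not have (S).*

This bundle has depth 3, degree 6 and rank $\binom{n+5}6$. So the depth bound for (WS) in A(2) and the degree bound in A(3) are optimal. The least rank of a bundle without (WS) is asymptotic to $n^6/720$. All bundles over $BU(n)$ have (WS) if and only if $n\le5$.

**Theorem C.** *Every compact connected Lie group of semisimple rank at least 21, for example $U(n)$ with $n\ge22$, has a $\mathcal P$-character that is not the character of a bundle. Consequently some linear representation of the group fails (CS).*

We do not decide (S) for all bundles of depth 2, and we do not claim that 21 is optimal.

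The main step is a vanishing theorem for higher limits, Theorem 5.3. Instead of treating one stubborn subgroup at a time, we treat together all those with a given wreath-product base and apply Clifford theory. The Clifford reduction is in the spirit of [AF], and the use of Steinberg modules follows [JMO, G].

## 2. Background

Fix a prime $p$. A $p$-toral subgroup $P$ of a compact Lie group $G$ is *stubborn* if $N_G(P)/P$ is finite and has no nontrivial normal $p$-subgroup. The category $\mathcal R_p(G)$ of orbits $G/P$ with $P$ stubborn is equivalent to a finite category. We write $H^*(G;F)$ for the higher limits of a contravariant functor $F$ on it. We use the following known facts.

**(2.1) Bredon cohomology** [JMO, §§1–2]. There is a finite-dimensional $\mathbb F_p$-acyclic $G$-complex $X$ with stubborn isotropy groups. By Smith theory, $X^P$ is $\mathbb F_p$-acyclic for every $p$-toral $P$. The cellular chains of the fixed sets form a projective resolution of the constant functor. Hence $H^*(G;F)=H^*_G(X;F)$ when $F$ takes values in $\mathbb F_p$-vector spaces.

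Now let $G$ be finite and let such an $F$ be defined on all $p$-subgroups. A map of $G$-complexes with $p$-group isotropy induces an isomorphism on $H_G^*(-;F)$ if it is a mod $p$ homology equivalence on all fixed sets. In particular, $X$ can be replaced by the universal space $E_pG$ for the family of $p$-subgroups.

**(2.2) Trivial actions** [JMO, §§5–6]. Let $G$ be finite. The constant functor $\mathbb F_p$ has cohomology $\mathbb F_p$, in degree 0. If $F$ vanishes on Sylow subgroups and every $N_G(Q)$ acts trivially on the $\mathbb F_p$-vector space $F(Q)$, then $H^*(G;F)=0$.

**(2.3) Normalizers** [JMO, Appendix]. If $B<P$ are distinct $p$-toral groups, then $N_P(B)/B$ is a nontrivial $p$-toral group.

**(2.4) Bundles as homotopy limits.** Let $G$ be connected and let $\nu$ be a $\mathcal P$-character of dimension $m$. Fix a complete $G$-universe. Let $\mathrm{Gr}_\nu(P)$ be the space of its $P$-invariant subspaces with character $\nu|_P$. This is a contravariant functor of $G/P$, and
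$$\mathrm{Gr}_\nu(P)\simeq\prod_{\rho\in\operatorname{Irr}P}BU(\langle\nu,\rho\rangle),$$
where $\langle\nu,\rho\rangle$ is the multiplicity of $\rho$ in $\nu|_P$. Put $D_\nu=(\mathrm{Gr}_\nu)^\wedge_p$.

By [DZ, N] and [JMO, §3], the tautological bundle identifies $D_\nu(P)$ with the component of $\nu|_P$ in $\operatorname{map}(EG/P,BU(m)^\wedge_p)$. This identification is natural and respects direct sums. By the decomposition [JMO, Thm. 1.4], $\operatorname{holim}_{\mathcal R_p(G)}D_\nu$ is the space of maps $BG\to BU(m)^\wedge_p$ with these restrictions. Moreover,
$$\{\text{bundles with character }\nu\}/{\cong}\;=\;\prod_p\pi_0\operatorname{holim}_{\mathcal R_p(G)}D_\nu .$$
This follows from the arithmetic square; see [JMO2, §1]. Indeed, its rational corners are products of even Eilenberg–Mac Lane spaces, and $H^*(BG;\mathbb Q)$ is even and detected on $BT$.

**(2.5) Obstruction theory** (Postnikov towers; cf. [Wo] and [LZ, §4]). Let $\Phi$ be a diagram of connected simple spaces. If $\lim^{i+1}\pi_i\Phi=0$ for all $i\ge1$, then $\operatorname{holim}\Phi$ is nonempty. If also $\lim^i\pi_i\Phi=0$ for all $i\ge1$, it is connected.

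If the spaces are simply connected, a base point of $\operatorname{holim}\Phi$ determines a natural *difference class* map
$$\pi_0\operatorname{holim}\Phi\to{\lim}^2\pi_2\Phi .$$
This map is surjective if $\lim^{i+1}\pi_i\Phi=0$ for all $i\ge3$.

## 3. Two lemmas on weights

Let $w$ be a weight of a $\mathcal P$-character $\nu$ of $U(n)$, with integral mean $t$ on a set $J$ of coordinates. Collect the weights of $\nu$ that agree with $w$ outside $J$ and have mean $t$ on $J$, and multiply by $\det^{-t}$. The result $\nu_{w,J}$ is a $\mathcal P$-character of $U(J)$, trivial on the centre. This is because it is a twist of an isotypic summand for the centre of $U(J)\times U(1)^{n-|J|}$.

**Lemma 3.1.** *If $w$ is nonconstant on $J$ and has integral mean there, then some weight of $\nu$ agrees with $w$ outside $J$ and has an even pair in $J$.*

*Proof.* We may assume that $w$ has no even pair in $J$. Then it takes exactly two values $\alpha,\beta$ there, and $\alpha-\beta$ is odd. Integrality of the mean says that $|J|$ divides $k(\alpha-\beta)$ for some $0<k<|J|$. So an odd prime $q$ divides both $|J|$ and $\alpha-\beta$. Shrink $J$ to a set of $q$ elements on which both values occur. The mean remains integral. Put $\theta=\nu_{w,J}$.

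Suppose that no weight of $\theta$ has an even pair. Each weight then has at most two values and sum zero, so it is constant modulo $q$. Hence $\theta$ takes the value $\dim\theta$ at $\operatorname{diag}(1,\zeta,\dots,\zeta^{q-1})$, where $\zeta=e^{2\pi i/q}$. This matrix is conjugate to a cyclic permutation matrix. That permutation therefore acts trivially in the representation $\theta$ of $U(1)\wr C_q$. So every weight of $\theta$ is constant, a contradiction. ∎

**Lemma 3.2.** *If $d(\nu)\ge r\ge1$, then $\dim\nu\ge\binom n{2r}$.*

*Proof.* If $J$ is an even pair of $w$, then $\nu_{w,J}$ is a nontrivial $\mathcal P$-character of $PU(2)=SO(3)$. Its weights have the form $(k,-k)$, and both parities of $k$ occur. Otherwise the involutions, which are all conjugate, would all act as $1$ or all as $-1$. The first is impossible because involutions generate $O(2)$. The second is impossible on a Klein four-group.

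Take a weight with $r$ disjoint even pairs and with $m\le n-2r$ even entries outside them. Changing one pair at a time, we obtain weights with exactly $m+2i$ even entries, for each $0\le i\le r$. Their Weyl orbits give
$$\dim\nu\ge\sum_{i=0}^r\binom n{m+2i}.$$
If $m\ge2r$, the first term is at least $\binom n{2r}$. Otherwise the sum contains either $\binom n{2r}$ or $\binom n{2r-1}+\binom n{2r+1}$. The latter is at least $\binom n{2r}$ by Pascal's rule. ∎

## 4. Reduction to products of symmetric groups

A *Young group* on a finite set is the product of the symmetric groups of the parts of a partition. In this section $G$ is either $U(n)$ (case U) or a Young group (case Y).

### Layers

Consider pairs $(P,\rho)$ with $P\le G$ a $p$-toral subgroup and $\rho\in\operatorname{Irr}P$. Call a conjugation-invariant set $\mathcal O$ of pairs *open* if it has finitely many members for each $P$ and satisfies two conditions:

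- It is closed under taking constituents of restrictions.
- If $(Q,\sigma)\in\mathcal O$, the index $[P:Q]$ is finite, and $\operatorname{Ind}_Q^P\sigma$ is irreducible, then $(P,\operatorname{Ind}_Q^P\sigma)\in\mathcal O$.

Finite unions and intersections of open sets are open. For a $\mathcal P$-character $\nu$ and $j\ge1$, the set of pairs with $\langle\nu,\rho\rangle\ge j$ is open. For $j=1$ we call it $\operatorname{supp}\nu$.

A *layer* $\mathcal S$ is a difference of two open sets. Let $\mathbb Z[\mathcal S](P)$ be the free abelian group on those $\rho$ with $(P,\rho)\in\mathcal S$. This is a subquotient of the representation ring functor: one restricts and then discards constituents outside $\mathcal S$. Put $A[\mathcal S]=A\otimes\mathbb Z[\mathcal S]$.

### Bases

A *base* is a subgroup $B=\prod_{x\in\Omega}B_x$ of the following form.

**Case U.** The space $\mathbb C^n$ is an orthogonal sum of *blocks* of dimensions $p^{k_x}$, with $k_x\ge0$. The group $B_x$ is a copy of the irreducible Heisenberg group $\Gamma_{k_x}\le U(p^{k_x})$ of [O]. It has centre $S^1$, and $B_x/S^1\cong\mathbb F_p^{2k_x}$. Its normalizer in $U(p^{k_x})$, modulo $B_x$, is $K_x=Sp_{2k_x}(p)$. Put $K_0=1$.

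**Case Y.** The *blocks* are disjoint subsets of sizes $p^{k_x}$, with $k_x\ge1$, each inside one $G$-orbit. The group $B_x\cong\mathbb F_p^{k_x}$ acts regularly on its block. Put $K_x=GL_{k_x}(p)$, and let $K_0\le G$ be the subgroup fixing all blocks pointwise.

In both cases, after choosing identifications between blocks of equal size,
$$N:=N_G(B)/B=K\rtimes H,\qquad K=K_0\times\prod_xK_x .$$
Here $H$ is a Young group on $\Omega$, realized in $G$ by block permutations. The classifications in [O] and [AF], together with the product rule [JMO, Prop. 1.6], show that every stubborn subgroup has the form $B\rtimes Q$ for some base $B$ and some $p$-group $Q$ of block permutations.

**Lemma 4.1.** *Let $P=B'\rtimes Q$ be such a group, and let $B\le P$ be a base other than $B'$. Then $B'$ has more blocks than $B$, and $N_P(B)/B$ meets $K$ nontrivially.*

*Proof.* First, each block of $B$ is a sum or union of blocks of $B'$. In case U this follows by comparing identity components. In case Y, every point moved by $B$ lies in a block of $B'$. Suppose that a block $b'$ of $B'$ meets both the block of $B_x$ and its complement. Then $B_x$ fixes a point of $b'$, so it preserves $b'$. The stabilizer of $b'$ in $P$ acts on $b'$ through a regular group, so $B_x$ fixes $b'$ pointwise. This is a contradiction.

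If $B$ and $B'$ had equally many blocks, they would have the same blocks. Then $B\le B'$, and hence $B=B'$. So $B'$ has more blocks. It follows that $B'\not\le B$: in case U by dimension, and in case Y because each $B_x$ acts freely on its block.

The subgroup $P^*\le P$ preserving every block of $B$ contains both $B$ and $B'$. It is therefore $p$-toral and larger than $B$. By (2.3), $N_{P^*}(B)/B$ is nontrivial, and it lies in $K$. ∎

In particular, each stubborn group has a canonical base.

### Essential pairs

Let $y=\boxtimes_xy_x$ be an irreducible representation of a base $B$. After conjugating by $K$, we may assume that $y_x=y_{x'}$ whenever $x,x'$ lie in one $H$-orbit and $y_x,y_{x'}$ are $K_x$-conjugate. The stabilizer of $y$ is then $N_y=K_y\rtimes H_y$, and $H_y$ is a Young group on $\Omega$.

Call a block *plain* or *marked* according to this table.

| | plain | marked |
|---|---|---|
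| Case U | $k_x=0$ | $k_x=1$ and $y_x=\det^t\cdot\chi$, with $\chi$ a nontrivial character of $B_x/S^1$ |
| Case Y | $k_x=1$ | $k_x=2$ and $y_x\ne1$ |

Call $(B,y)$ *essential* if $p\nmid|K_0|$ and every block is plain or marked. Then $y$ is one-dimensional. We have $H_y=H'\times H''$, where $H'$ permutes the marked blocks and $H''$ permutes the plain ones.

Extend $y$ to a character $\tilde y$ of $B\rtimes H_y$ as follows. In case U, a permutation of the lines of weight $t$ acts by $\operatorname{sgn}^t$. All other factors of $H_y$ act trivially. A layer $\mathcal S$ for $G$ gives a layer
$$\mathcal S_y=\{(Q,\tau):(B\rtimes Q,\tilde y\otimes\tau)\in\mathcal S\}$$
for $H_y$, which is open if $\mathcal S$ is open.

Let $a$ be the number of marked blocks. Let $\mathbb S^a$ be the one-point compactification of $\mathbb R^a$, with $H'$ permuting the coordinates. Define
$$h^*(B,y;\mathcal S)=\tilde H^*_{H_y}\big((E_pH_y)_+\wedge\mathbb S^a;\ \mathbb F_p[\mathcal S_y]\big).$$
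If $\mathcal S$ lies in an open set $\mathcal O$, this group is zero unless $(B,y)\in\mathcal O$.

**Proposition 4.2.** *There is a spectral sequence of a finite filtration converging to $H^*(G;\mathbb F_p[\mathcal S])$, whose first page in total degree $i$ is $\bigoplus h^i(B,y;\mathcal S)$. The sum is over conjugacy classes of essential pairs.*

*Proof.* **Step 1: stratification.** Take $X$ as in (2.1). Let $X_j$ consist of the points whose isotropy group has a canonical base with at least $j$ blocks. By Lemma 4.1 this is a subcomplex. The same lemma shows that the points with canonical base $B$ are exactly the points of $X^B$ at which $K$ acts freely. Hence
$$H^*_G(X_j,X_{j+1};\mathbb F_p[\mathcal S])=\bigoplus_BH^*_N(X^B;F_B),$$
summed over conjugacy classes of bases with $j$ blocks. Here, for a $p$-subgroup $Q\le N$ with preimage $\hat Q$, we set $F_B(Q)=\mathbb F_p[\mathcal S](\hat Q)$ if $Q\cap K=1$, and $F_B(Q)=0$ otherwise.

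By (2.3) and (2.1), we may replace $X^B$ by $E_pN$. We use the simplicial model
$$E=E_pH\times E_pK_0\times\prod_xE_pK_x .$$
Its isotropy groups are $p$-groups, and the fixed set of a $p$-subgroup is a product of contractible spaces. Write $E^s$ for the part where $K$ does not act freely. The summand for $B$ becomes $H^*_N(E,E^s;\mathbb F_p[\mathcal S])$.

**Step 2: Clifford theory.** For $y\in\operatorname{Irr}B$ and a $p$-subgroup $Q\le N_y$, let $M_y(Q)\subseteq\mathbb F_p[\mathcal S](\hat Q)$ be spanned by the representations lying over $y$. Open sets are invariant under the Clifford correspondence. So taking $B$-isotypic components gives a natural isomorphism
$$\mathbb F_p[\mathcal S](\hat Q)\cong\Big(\bigoplus_yM_y(Q_y)\Big)^Q$$
for all $p$-subgroups $Q\le N$. Applied to Bredon cochains, it splits our summand as
$$\bigoplus_{[y]}H^*_{N_y}(E,E^s;M_y).$$

**Step 3: division by $K_y$.** Form $Z_x$ from $E_pK_x$ by collapsing the nonfree part to a base point and then dividing by the stabilizer of $y_x$. If the nonfree part is empty, add a disjoint base point. Define $Z_0$ in the same way, dividing by all of $K_0$. We claim that
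$$H^*_{N_y}(E,E^s;M_y)\cong\tilde H^*_{H_y}\Big((E_pH_y)_+\wedge Z_0\wedge\bigwedge_xZ_x;\ M_y\Big).\tag{1}$$

In each factor choose orbit representatives for the free simplices, making the same choices for blocks in one $H_y$-orbit. This gives an $H_y$-invariant transversal for the free $K_y$-action on the simplices outside $E^s$. The $N_y$-stabilizers of its members lie in $H_y$. Thus the two cochain complexes in (1) have the same terms.

To compare differentials, suppose that $Q\le H_y$ and $(kh)^{-1}Q(kh)\le H_y$, with $k\in K_y$ and $h\in H_y$. Then $k$ centralizes $Q$. It suffices to show that such a $k$ acts trivially on $M_y(Q)$.

The irreducibles of $B\rtimes Q$ over $y$ are $\hat y\otimes\tau$, where $\tau\in\operatorname{Irr}Q$ and $\hat y$ extends $y$ by permuting tensor factors. The components $k_x$ are constant along $Q$-orbits. Choose lifts of them, and intertwiners between $y_x$ and its conjugate by the lift, also constant along $Q$-orbits. The tensor product of these intertwiners commutes with $Q$. So $k$ fixes every $\hat y\otimes\tau$, which proves (1).

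**Step 4: the factors.** By (2.2), $Z_0$ is $\mathbb F_p$-acyclic if $p$ divides $|K_0|$. Otherwise it has the mod $p$ homology of $S^0$.

Let $r$ be the semisimple rank of $K_x$, so $r=k_x$ in case U and $r=k_x-1$ in case Y. The nonfree part of $E_pK_x$ is equivalent to the poset of nontrivial $p$-subgroups, and hence to the Tits building [Q]. The relative chains of $E_pK_x$ modulo this part are therefore free modules whose homology is the projective Steinberg module, in degree $r$.

It follows that $\tilde H_*(Z_x;\mathbb F_p)$ is concentrated in degree $r$. Its dimension is the multiplicity of the Steinberg character in the permutation character on the orbit of $y_x$. There are three cases.

- If $r=0$, the multiplicity is 1.
- If $r\ge2$, it is 0. With $k=k_x$, the orbit has at most $p^{2k}$ elements in case U and $p^k$ in case Y. The Steinberg degree is $p^{k^2}$ or $p^{k(k-1)/2}$ respectively, which is at least as large. The permutation character also contains the trivial character, so there is no room.
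- If $r=1$, the multiplicity is one less than the number of orbits of the stabilizer of $y_x$ on $\mathbb P^1(\mathbb F_p)$. It is 1 for a marked block. Every other $y_x$ is $K_x$-invariant and gives 0. In case U this uses the fact that $\Gamma_1$ has exactly one irreducible for each central weight prime to $p$.

The fixed set of a subgroup of $H_y$ in $\bigwedge Z_x$ is a smash product with one factor for each orbit on $\Omega$. If $(B,y)$ is not essential, all fixed sets in (1) are therefore acyclic, and (1) vanishes. If it is essential, choose pointed mod $p$ equivalences $S^0\to Z_0$ and $S^r\to Z_x$, constant along $H_y$-orbits. These exist because $r\le1$. Their smash product is a mod $p$ equivalence on all fixed sets, so it identifies (1) with $h^*(B,y;\mathcal S)$. ∎

## 5. The vanishing theorem

Let $\mathcal O$ be an open set for a Young group. Let $I_1,\dots,I_c$ be disjoint subsets, each inside one orbit. Call this family *active* if there are $p$-elements $g_i\in\Sigma(I_i)$ and a linear character $\lambda$ of $A=\langle g_1,\dots,g_c\rangle$ such that $(A,\lambda)\in\mathcal O$ and every $\lambda(g_i)\ne1$. Let $c(\mathcal O)$ be the largest size of an active family whose members all have at least $p^2$ elements, or 0 if there is none.

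For an essential pair $(B,y)$ in an open set $\mathcal O$, in either case U or case Y, we write $a$ for its number of marked blocks and put $c=c(\mathcal O_y|_{H''})$.

**Lemma 5.1.** *Let $\mathcal S\subseteq\mathcal O$ be a layer.*

1. *In case Y, $H^i(G;\mathbb F_p[\mathcal S])=0$ for $i>c(\mathcal O)$.*
2. *In both cases, $h^i(B,y;\mathcal S)=0$ for $i>a+c$.*

*Proof.* We first show that (1) for Young groups on $\Omega$ implies (2) for a base with block set $\Omega$. The hyperplanes $t_i=t_j$ divide $\mathbb R^a$ into open cells, indexed by ordered partitions of the marked blocks. A partition with $j$ parts gives a $j$-cell. Its stabilizer $H_\sigma\le H_y$ is a Young group that fixes the cell pointwise. The orbit of this cell contributes $H^{*-j}(H_\sigma;\mathbb F_p[\mathcal S_y])$ to the skeletal spectral sequence for $h^*$.

At most $a-j$ disjoint sets of size at least 2 fit inside the $j$ parts. Hence $c(\mathcal O_y|_{H_\sigma})\le a-j+c$, and (2) follows.

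Now prove (1) by induction on the size of the underlying set, the empty set being trivial. A base has fewer blocks than the set has points, so (2) is available. By Proposition 4.2 it suffices to show that $a+c\le c(\mathcal O)$.

Take an active family of $c$ sets of plain blocks, and replace each set by the union of its blocks. Add the $a$ marked blocks, each with an element of $B_x$ on which $y_x$ is nontrivial. Restricting $\tilde y\otimes\lambda$ shows that the resulting family is active for $\mathcal O$. It has $a+c$ members, each of size at least $p^2$. ∎

**Lemma 5.2.** *Let $\nu$ be a $\mathcal P$-character of $U(n)$ and let $(B,y)\in\operatorname{supp}\nu$ be essential. Consider the marked blocks together with any family of sets of plain blocks that is active for $(\operatorname{supp}\nu)_y$, with no restriction on sizes. Regard these as sets $J_1,\dots,J_s$ of coordinates.*

*Then $\nu$ has a weight that is nonconstant on every $J_i$. Its mean on $J_i$ is the integer $t_i$ for which $y$ equals $\det^{t_i}$ on the scalars of $U(J_i)$.*

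*Proof.* For each marked block choose $g_i\in B_x$ with $\chi(g_i)\ne1$. For the other sets use the elements $g_i$ of the active family. The character $\tilde y\otimes\lambda$ occurs in $\nu$. By our choice of $\tilde y$, its value at $g_i$ differs from $\det(g_i)^{t_i}$.

The $g_i$ and the scalars of the groups $U(J_i)$ generate an abelian $p$-toral group. This group is conjugate within $\prod U(J_i)$ into $T$. Since $\nu$ is a class function, our character on this group is the restriction of a weight of $\nu$. That weight has the stated properties. ∎

**Theorem 5.3.** *Let $\nu$ be a $\mathcal P$-character of $U(n)$, let $\mathcal S\subseteq\operatorname{supp}\nu$ be a layer, and let $A$ be a finitely generated $\mathbb Z_p$-module. Then*
$$H^i(U(n);A[\mathcal S])=0\qquad\text{for }i>d(\nu).$$

*Proof.* For an essential pair in $\operatorname{supp}\nu$, apply Lemma 5.2, and then apply Lemma 3.1 to each $J_i$ in turn. This gives $a+c\le d(\nu)$. Proposition 4.2 and Lemma 5.1 now settle the case $A=\mathbb F_p$.

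In any one degree, vanishing for $\mathbb F_p$ implies vanishing for $\mathbb Z/p^k$, by induction on $k$. It implies vanishing for $\mathbb Z_p$ by Nakayama's lemma, since the higher limits are finitely generated. ∎

If $\nu$ is polynomial of degree at most $k$, its weights have nonnegative entries with sum at most $k$. The means in Lemma 5.2 are then positive integers. So every essential pair in $\operatorname{supp}\nu$ satisfies
$$pa+p^2c\le k.\tag{2}$$

## 6. Proof of Theorem A

Let $\nu\le\xi$, and let $\mu$ be the difference of their characters. By (2.4) we can work one prime at a time. Consider the maps of diagrams
$$\oplus:D_\nu\times D_\mu\to D_\xi,\qquad(\mathrm{pr},\oplus):D_\nu\times D_\mu\to D_\nu\times D_\xi .$$
Let $\Phi^{\rm Gr}$ and $\Phi^{\rm St}$ be their diagrams of homotopy fibres over the points $\xi$ and $(\nu,\xi)$ of the homotopy limits. Points of $\operatorname{holim}\Phi^{\rm Gr}$ for all $p$ give a splitting as in (WS). Points of $\operatorname{holim}\Phi^{\rm St}$ give a splitting as in (S).

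**Lemma 6.1.** *Let $\Phi$ be $D_\nu$, $\Phi^{\rm Gr}$ or $\Phi^{\rm St}$. Then $\pi_i\Phi$ has a finite filtration with quotients $A[\mathcal S]$ as in Theorem 5.3. Hence $\lim^j\pi_i\Phi=0$ for $j>d(\nu)$. Also, $\pi_2D_\nu=\mathbb Z_p[\operatorname{supp}\nu]$.*

*Proof.* Before completion, the two maps are naturally equivalent to fibre bundles over simply connected spaces. The fibre of the first over $V'$ consists of the $P$-invariant subspaces of $V'$ with character $\nu|_P$. The fibre of the second over $(V,V')$ consists of the $P$-equivariant isometric embeddings $V\to V'$. Completion preserves these fibrations.

Put $b_\rho=\langle\nu,\rho\rangle$ and $m_\rho=\langle\xi,\rho\rangle$, taking $\xi=\nu$ when $\Phi=D_\nu$. By Schur's lemma, $\Phi(P)$ is the completion of a product, over the $\rho$ with $b_\rho>0$, of the spaces
$$BU(b_\rho),\qquad \mathrm{Gr}_{b_\rho}(\mathbb C^{m_\rho}),\qquad\text{or}\qquad U(m_\rho)/U(m_\rho-b_\rho),$$
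respectively. These spaces are connected and simple. The identifications depend only on bases of the multiplicity spaces, so they are canonical up to homotopy.

For $Q\le P$ and $\sigma\in\operatorname{Irr}Q$, multiplicity spaces restrict according to
$$\operatorname{Hom}_Q(\sigma,V)=\bigoplus_\rho\operatorname{Hom}_Q(\sigma,\rho)\otimes\operatorname{Hom}_P(\rho,V).$$
So the component of the restriction map from $\rho$ to $\sigma$ is zero unless $\sigma$ occurs in $\rho$, and in that case $m_\sigma\ge m_\rho$. If equality holds, then $\sigma$ occurs once in $\rho$ and in no other constituent of $\xi|_P$. Then $b_\sigma=b_\rho$, and the component is the canonical identification.

Thus the summands with $m_\rho\ge j$ form a subfunctor. The successive quotients split according to the value of $b_\rho$, and each piece has the form $A[\mathcal S]$. The last assertion follows from the same formula and the additivity of $c_1$. ∎

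**Part (1).** We have $m_\rho-b_\rho\ge k-1$ whenever $b_\rho>0$. So $\pi_i\Phi^{\rm St}=0$ for $i\le2k-2$. For larger $i$ we have $i+1\ge2k>d(\nu)$. All obstructions in (2.5) vanish.

**Part (2).** The spaces $\Phi^{\rm Gr}(P)$ and $D_\nu(P)$ are simply connected, so the obstructions lie in degrees at least 3. They vanish by Lemma 6.1. For $D_\nu$, the argument needs only a $\mathcal P$-character.

**Part (4).** Put $\xi=\nu\oplus\eta$. Both $\eta$ and $\eta'$ give points of $\operatorname{holim}\Phi^{\rm St}$, which is connected when $d(\nu)=0$. So $\eta\cong\eta'$ by (2.4).

**Part (3).** Here $d(\nu)\le2$. By part (2), it suffices to show that $\nu$ is determined by its character. By (2.4), (2.5) and Lemma 6.1, this reduces to $\lim^2\mathbb Z_p[\mathcal O]=0$ for $\mathcal O=\operatorname{supp}\nu$. It is therefore enough to show that $h^2(B,y;\mathcal O)=0$ for every essential pair.

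By Lemma 5.1 and (2), the only case to consider is $p=2$, $a=2$, $c=0$. Both marked blocks then have $t=1$, so $H'=\Sigma_2$. At most one line has nonzero weight, so $H''$ permutes only lines of weight zero. A nonconstant weight with nonnegative entries cannot have mean zero. Hence, by Lemma 5.2, $\mathcal O_y|_{H''}$ contains only trivial representations.

The sphere $\mathbb S^2$ has one fixed 1-cell and one free orbit of 2-cells. With coefficients $\mathbb F_2[\mathcal O_y]$ we get an exact sequence
$$H^0(\Sigma_2\times H'')\to H^0(H'')=\mathbb F_2\to h^2(B,y;\mathcal O)\to H^1(\Sigma_2\times H'').$$
The last group vanishes by Lemma 5.1(1). Any representation of a Sylow subgroup of $\Sigma_2\times H''$ that belongs to $\mathcal O_y$ is inflated from a character of $\Sigma_2$. The restrictions of that character form an element of the first group, and it maps to the generator of the second. So $h^2=0$. ∎

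## 7. Proof of Theorem B

Let $n\ge6$, $p=2$ and $\nu=\operatorname{Sym}^6\gamma$. We find a bundle $\mu$ whose support meets that of $\nu$ in a set with nonzero $\lim^3$. We then modify $\nu\oplus\mu$ without changing its character.

### The auxiliary bundle

Put
$$k_1=(n!)^2+1,\qquad k_2=-(n!+1)^2,\qquad k_3=n!+1 .$$
These integers are prime to $n!$, and $k_1+k_2+2k_3=2$. Suppose that $0\le i,j\le3$ and $0\le l\le6$. The identity $ik_1+jk_2+lk_3=(i-j)k_1+(l-2j)k_3+2j$ shows that
$$|ik_1+jk_2+lk_3|\le6\quad\Longrightarrow\quad i=j\ \text{ and }\ l=2j.\tag{3}$$
Define
$$\mu=\operatorname{Sym}^3(\psi^{k_1})\otimes\Lambda^3(\psi^{k_2})\otimes\Lambda^6(\psi^{k_3}),$$
where $\psi^k$ has character $g\mapsto\operatorname{tr}(g^k)$.

Let $\mathcal O_1=\operatorname{supp}\nu$. Let $\mathcal O_2$ consist of the $(P,\rho)\in\operatorname{supp}\mu$ such that every weight of $\rho$ on the identity component of $P$ also occurs in $\nu$. Both sets are open. Put $\mathcal O=\mathcal O_1\cup\mathcal O_2$ and
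$$\mathcal I=\mathcal O_1\cap\mathcal O_2=\operatorname{supp}\nu\cap\operatorname{supp}\mu .$$

**Lemma 7.1.** *For every layer $\mathcal S\subseteq\mathcal O$ and every finitely generated $\mathbb Z_2$-module $A$, we have $\lim^jA[\mathcal S]=0$ for $j>3$. Moreover,*
$${\lim}^3\,\mathbb Z_2[\mathcal O_1]={\lim}^3\,\mathbb Z_2[\mathcal O_2]=0,\qquad{\lim}^3\,\mathbb Z_2[\mathcal I]\ne0 .$$

*Proof.* Consider an essential pair in $\mathcal O_2$. Its blocks are lines and planes, and their central weights are nonnegative with sum 6. Each central weight has the form $ik_1+jk_2+lk_3$, where $l$ is at most the dimension of the block. By (3), three planes have central weight 2 and all other blocks have central weight 0.

Again by (3), a weight of $\mu$ with sum zero on a block vanishes on that block. So, by Lemma 5.2, none of the other blocks is marked. Up to conjugacy, the only possible pair is therefore
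$$B=\Gamma_1^3\times U(1)^{n-6},\qquad y=y_1\boxtimes y_1\boxtimes y_1\boxtimes1,\qquad H_y=\Sigma_3\times\Sigma_{n-6}.$$
Here $y_1$ is one of the three distinct linear constituents of $\operatorname{Sym}^2\mathbb C^2$ on $\Gamma_1$. By (2), every other essential pair in $\mathcal O_1$ has $a+c\le2$.

Let $Q\le H_y$ be a 2-subgroup. The summand of $\nu$ with the central weights of $y$ is $(\operatorname{Sym}^2\mathbb C^2)^{\otimes3}$, with $\Sigma_3$ permuting the factors. Hence $(\mathcal O_1)_y=\{(Q,1)\}$.

To treat $\mu$, write $\Gamma_1=S^1\cdot Q_8$. For odd $k$, define an endomorphism $\phi_k$ of $B\rtimes Q$ by $zq\mapsto z^kq$ on each $\Gamma_1$, by $z\mapsto z^k$ on each $U(1)$, and by the identity on $Q$. An element of $Q$ fixes the same blocks as its $k$th power, and $\operatorname{tr}(q^k)=\operatorname{tr}(q)$ for $q\in Q_8$. So $\operatorname{tr}\phi_k(g)=\operatorname{tr}(g^k)$. Thus $\psi^k$ restricts to $\phi_k^*\mathbb C^n$.

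By (3), the relevant summand of $\mu$ is therefore
$$\big(\phi_{k_1}^*\mathbb C^2\otimes\phi_{k_2}^*\mathbb C^2\otimes\phi_{k_3}^*\Lambda^2\mathbb C^2\big)^{\otimes3}\otimes\operatorname{sgn}\;\cong\;(\mathbb C^2\otimes\mathbb C^2)^{\otimes3}\otimes\operatorname{sgn}.$$
The sign character of $\Sigma_3$ comes from the factor $\Lambda^3$. Hence
$$(\mathcal O_2)_y=\{(Q,\operatorname{sgn})\},\qquad\mathcal I_y=\{(Q,1):Q\le\Sigma_{n-6}\}.$$
In particular $a=3$ and $c=0$ for this pair, which proves the first assertion.

Now use the cell structure on $\mathbb S^3$ from Lemma 5.1. For $\mathcal O_1$ and $\mathcal O_2$, the coefficient system is constant. By (2.2), $h^*$ is the reduced cohomology of $\mathbb S^3/\Sigma_3$. This space is the one-point compactification of $\mathbb R\times[0,\infty)^2$, so $h^*=0$.

For $\mathcal I$, (2.2) shows that the cells fixed by a transposition in $\Sigma_3$ contribute nothing. The single orbit of 3-cells contributes $\mathbb F_2$ in degree 3. Proposition 4.2 thus gives $\lim^3\mathbb F_2[\mathcal I]=\mathbb F_2$ and $\lim^3\mathbb F_2[\mathcal O_i]=0$. The statements over $\mathbb Z_2$ follow from the coefficient sequence, using $\lim^4\mathbb Z_2[\mathcal I]=0$. ∎

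### The bundle that does not split

Let $\partial$ be the connecting homomorphism of
$$0\to\mathbb Z_2[\mathcal I]\to\mathbb Z_2[\mathcal O_1]\oplus\mathbb Z_2[\mathcal O_2]\to\mathbb Z_2[\mathcal O]\to0.\tag{4}$$
By Lemma 7.1 there is $u\in\lim^2\mathbb Z_2[\mathcal O]$ with $\partial u\ne0$.

Put $\xi_0=\nu\oplus\mu$. Project $\mathrm{Gr}_{\xi_0}(P)$ onto the product of its factors outside $\mathcal O$, by discarding the isotypic components in $\mathcal O$. Since $\mathcal O$ is closed under restriction, the targets form a diagram and the projection is natural. Complete at 2, and let $\Phi$ be the diagram of homotopy fibres over the image of $\xi_0$. Then $\pi_i\Phi\subseteq\pi_iD_{\xi_0}$ consists of the summands in $\mathcal O$. In particular, $\pi_2\Phi=\mathbb Z_2[\mathcal O]$.

The filtration of Lemma 6.1, together with Lemma 7.1, gives $\lim^j\pi_i\Phi=0$ for $j>3$. By (2.5), $u$ is the difference class of a point of $\operatorname{holim}\Phi$, relative to $\xi_0$. Use this point at the prime 2, and use $\xi_0$ at all odd primes. By (2.4) we obtain a bundle $\xi$ with the same character as $\xi_0$. So $\nu\le\xi$.

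Suppose that $\xi\cong\nu'\oplus\mu'$, where $\nu'$ has the character of $\nu$. By naturality, the difference class of $\xi$ then comes from $\lim^2\pi_2(D_\nu\times D_\mu)$. It is therefore killed by the connecting homomorphism of
$$0\to\mathbb Z_2[\mathcal I]\to\mathbb Z_2[\operatorname{supp}\nu]\oplus\mathbb Z_2[\operatorname{supp}\mu]\to\mathbb Z_2[\operatorname{supp}\xi_0]\to0 .$$
But (4) maps to this sequence, by the identity on the first term. So the connecting homomorphism sends the difference class of $\xi$ to $\partial u\ne0$. This contradiction proves Theorem B. ∎

## 8. Proof of Theorem C

Products of copies of $SO(3)$ appear as a source of exotic maps in [JMO2]. We use such a product to encode a Borsuk–Ulam obstruction in a character.

### A character of $SO(3)^{11}$

Let $\Delta$ be a triangulation of $\mathbb{RP}^3$ with vertices $1,\dots,11$ [Wa], including the empty simplex. Label the two lifts of each vertex to $S^3$ by 1 and 3. Each simplex $\sigma$ has two lifts, which we regard as functions $\ell:\sigma\to\{1,3\}$. For the empty simplex we count the empty function twice.

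Let $e_0$ be the determinant character of $O(2)$. For $k\ge1$, let $e_k$ be its irreducible character with weights $\pm k$. The representation of $SO(3)$ of dimension $2l+1$ restricts to $e_0^l+e_1+\dots+e_l$. So each $e_{l-1}+e_l$ extends to a virtual character of $SO(3)$. Hence so does $e_j+e_k$ whenever $j$ is even and $k$ is odd.

Using external products, define a virtual character of $SO(3)^{11}$ by
$$\theta=\sum_{(\sigma,\ell)}\ \prod_{i\in\sigma}(e_{\ell(i)}-e_5)\prod_{i\notin\sigma}(e_0+e_5)\;+\;M\sum_{\beta\notin\Delta}\ \prod_{i\in\beta}(e_1+e_3+e_5+3e_2)\prod_{i\notin\beta}(e_0+e_5).$$
The second sum runs over subsets $\beta\subseteq\{1,\dots,11\}$ that are not simplices.

Regard the irreducible $\prod e_{k_i}$ of $O(2)^{11}$ as a word, with *support* $\{i:k_i\ne0\}$. For large $M$, every word whose support is not a simplex has nonnegative coefficient.

A word with support $\beta\in\Delta$ receives contributions only from the first sum, so we may assume that its letters lie in $\{0,1,3,5\}$. Let $\alpha\subseteq\beta$ be the set of positions of the letters 1 and 3. For $\alpha\subseteq\sigma\subseteq\beta$, the number of lifts of $\sigma$ that agree with the word on $\alpha$ does not depend on $\sigma$. The signs $(-1)^{|\sigma\setminus\alpha|}$ therefore cancel unless $\alpha=\beta$. We conclude:

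> **(5)** The words in $\theta$ whose support is a simplex $\sigma$ are exactly the two lifts of $\sigma$, extended by zeros.

Every $p$-toral subgroup of $SO(3)^{11}$ is conjugate into $O(2)^{11}$. So $\theta$ is a $\mathcal P$-character.

### Extension to $G$

The Dynkin diagram of $G$ is a forest with at least 21 vertices, so it has 11 pairwise nonadjacent vertices. The corresponding Levi subgroup $L$ has $L/Z(L)\cong SO(3)^{11}$, and $Z(L)$ is 2-toral. Let $Z$ be the identity component of $Z(L)$, and inflate $\theta$ to $L$.

**Lemma 8.1.** *There are a linear character $\lambda$ of $L$ and a $\mathcal P$-character $\mu$ of $G$ such that the $\lambda|_Z$-isotypic part of $\mu|_L$ is $\lambda\theta$.*

*Proof.* Choose a linear character $\lambda_0$ of $L$ whose stabilizer in $W$ is $W_L$. In additive notation put $\lambda=N\lambda_0$, with $N$ large, and set
$$\mu_0=\sum_{w\in W/W_L}w(\lambda\theta)\in R(T)^W .$$
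Choose a representation $R$ of $G$ whose zero weight space contains the regular representation of $W$. It exists by the Peter–Weyl theorem, because $W$ acts freely on $G/T$. Fix a $W$-invariant inner product and a bound $C$ for the norms of the weights of $\theta$ and $R$.

There is $\varepsilon>0$, independent of $N$, such that
$$|x|\le|\lambda|-\varepsilon\operatorname{dist}(x,W\lambda)$$
on the convex hull of $W\lambda$. To see this, scale to $N=1$ and write $x=\sum t_iv_i$ as a convex combination of the distinct vertices. Then $|\lambda|^2-|x|^2=\sum_{i<j}t_it_j|v_i-v_j|^2$. This is at least a positive constant times $1-\max t_i$, while $\operatorname{dist}(x,W\lambda)\le2|\lambda|(1-\max t_i)$.

Let $v$ be a weight of an irreducible constituent of $\mu_0$. It lies in the convex hull of the weights of $\mu_0$, hence within $C$ of the convex hull of $W\lambda$. So there is a constant $C'$, independent of $N$, such that either $v$ is within $C'$ of $W\lambda$, or $|v|<|\lambda|-C$.

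By Clifford theory, a virtual character is a $\mathcal P$-character if, for every weight $v$, its $v$-isotypic part is genuine on every $p$-toral group between $T$ and the stabilizer of $v$ in $N_G(T)$. We check the two kinds of weights separately.

Suppose that $|v-\lambda|\le C'$. For large $N$, the stabilizer of $v$ lies in $L$. Pairing with $\lambda_0$ shows that no weight of $w(\lambda\theta)$, for $w\notin W_L$, agrees with $v$ on $Z$. So the $v|_Z$-isotypic part of $\mu_0|_L$ is $\lambda\theta$ or zero. The condition therefore holds at $v$ and at its conjugates.

Suppose instead that $|v|<|\lambda|-C$. Let $V_v$ be the irreducible representation with extremal weight $v$. The $v$-weight space of $V_v\otimes R$ contains a line tensored with the regular representation of $W$. So it contains every irreducible over $v$ of each group in question.

Adding sufficiently many copies of these finitely many representations $V_v\otimes R$ to $\mu_0$ gives a $\mathcal P$-character $\mu$. The added weights have norm less than $|\lambda|$, whereas a weight that agrees with $\lambda$ on $Z$ has norm at least $|\lambda|$. The $\lambda|_Z$-isotypic part is therefore still $\lambda\theta$. ∎

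### The obstruction

Let $V_4\le SO(3)$ be the diagonal Klein group, and let $\chi$ be a nontrivial character of it. Let $N_0\supset V_4$ be the copy of $O(2)$ on which $e_0$ restricts to $\chi$. Let $N_1$ be another copy of $O(2)$ containing $V_4$. The irreducibles of $N_1$ that contain $\chi$ are the $e_k$ with $k$ odd, and each contains it once.

For $\tau\subseteq\sigma\in\Delta$, let $P_{\tau,\sigma}\le L$ be the 2-toral preimage of
$$\prod_{i\in\tau}N_1\times\prod_{i\in\sigma\setminus\tau}V_4\times\prod_{i\notin\sigma}N_0 .$$
The pairs $(\tau,\sigma)$ index the faces of the contractible cubical complex $\mathcal C=\bigcup_{\sigma\in\Delta}[0,1]^\sigma$. The face $(\tau,\sigma)$ has coordinates 1 on $\tau$ and 0 outside $\sigma$. Larger faces correspond to smaller groups. The faces with $\tau\ne\emptyset$ form a subcomplex $\mathcal C'\cong\mathbb{RP}^3$. The two lifts of $\tau$ define its universal cover, whose class $w\in H^1(\mathcal C';\mathbb F_2)$ satisfies $w^3\ne0$.

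Let $Y$ and $Y'$ be the homotopy colimits of the spaces $\mathrm{Gr}_\mu(P_{\tau,\sigma})$ over the faces of $\mathcal C$ and of $\mathcal C'$.

For $V\in\mathrm{Gr}_\mu(P_{\tau,\sigma})$, let $V^\sigma\subseteq V$ be the subspace on which $P_{\emptyset,\sigma}$ acts through the linear character
$$\lambda\cdot\prod_{i\in\sigma}\chi\prod_{i\notin\sigma}e_0 .$$
By (5) and Lemma 8.1, $V^\sigma$ has dimension 2. If $\sigma\subseteq\sigma'\in\Delta$, then $V^\sigma\subseteq V^{\sigma'}$, so the two spaces are equal. These planes therefore define a rank 2 bundle over $Y$. Let $A$ be its real rank 3 bundle of traceless Hermitian endomorphisms.

If $\tau\ne\emptyset$, the isotypic decomposition under $P_{\tau,\sigma}$ splits $V^\sigma$ into two orthogonal lines. By (5), these lines are indexed by the two lifts of $\tau$, compatibly with the maps in the diagram. The difference of the two orthogonal projections spans a line subbundle of $A|_{Y'}$ with first Stiefel–Whitney class $w$. Hence, in $H^3(Y';\mathbb F_2)$,
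$$w^3+w^2w_1(A)+w\,w_2(A)+w_3(A)=0.\tag{6}$$

Suppose that $\mu$ is the character of a bundle over $BG$. By (2.4), its restrictions give a point of $\operatorname{holim}D_\mu(P_{\tau,\sigma})$. Such a point is a natural map into this diagram from a diagram of contractible spaces. Take homotopy colimits, and recall that completion does not change mod 2 cohomology. We obtain ring retractions
$$H^*(Y;\mathbb F_2)\to H^*(\mathcal C;\mathbb F_2),\qquad H^*(Y';\mathbb F_2)\to H^*(\mathcal C';\mathbb F_2)$$
that are compatible with restriction.

The classes $w_i(A)$, for $i>0$, come from $Y$. Since $\mathcal C$ is contractible, they map to zero. Equation (6) then gives $w^3=0$ in $H^3(\mathbb{RP}^3;\mathbb F_2)$, which is false. So $\mu$ is not the character of a bundle.

Finally, write $\mu=V_1-V_2$, with $V_1$ and $V_2$ linear representations. Then $V_2\le V_1$, and $V_2$ fails (CS). ∎

## References

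- [AF] J. L. Alperin, P. Fong, *Weights for symmetric and general linear groups*, J. Algebra 131 (1990).
- [DZ] W. G. Dwyer, A. Zabrodsky, *Maps between classifying spaces*, in Lecture Notes in Math. 1298 (1987).
- [G] J. Grodal, *Higher limits via subgroup complexes*, Ann. of Math. 155 (2002).
- [JMO] S. Jackowski, J. McClure, B. Oliver, *Homotopy classification of self-maps of BG via G-actions*, I and II, Ann. of Math. 135 (1992).
- [JMO2] S. Jackowski, J. McClure, B. Oliver, *Maps between classifying spaces revisited*, in Contemp. Math. 181 (1995).
- [JO] S. Jackowski, B. Oliver, *Vector bundles over classifying spaces of compact Lie groups*, Acta Math. 176 (1996).
- [L] W. Lubawski, *Maps between classifying spaces of the unitary groups*, doctoral dissertation, Institute of Mathematics, Polish Academy of Sciences.
- [LZ] W. Lubawski, K. Ziemiański, *Homotopy representations of the unitary groups*, Algebr. Geom. Topol. 16 (2016), 1913–1951; arXiv:1406.7467.
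- [N] D. Notbohm, *Maps between classifying spaces*, Math. Z. 207 (1991).
- [O] B. Oliver, *p-stubborn subgroups of classical compact Lie groups*, J. Pure Appl. Algebra 92 (1994).
- [Q] D. Quillen, *Homotopy properties of the poset of nontrivial p-subgroups of a group*, Adv. Math. 28 (1978).
- [Wa] D. W. Walkup, *The lower bound conjecture for 3- and 4-manifolds*, Acta Math. 125 (1970).
- [Wo] Z. Wojtkowiak, *On maps from holim F to Z*, in Lecture Notes in Math. 1298 (1987).
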